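# Homotopy invariance of the Morse tree operad and its action on enriched Morse complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clivio and Riegel used perturbed gradient trees to define an operad acting on Morse complexes with DG coefficients, and from it an $\mathcal A_\infty$-structure extending the Chas–Sullivan product. They asked whether these structures are homotopy invariant. We prove over the integers that they are, for every fibration with an associative fibrewise product. This holds for the $\mathcal A_\infty$-algebra and for the whole operad together with its action. We identify the $\mathcal A_\infty$-algebra with a Čech algebra of sections, and for the free loop space with the Hochschild cochains of $C_*(\Omega X)$. The method also applies to fibrewise actions of arbitrary operads.

## 1 Introduction

Let $F\hookrightarrow E\to X$ be a *monoidal fibration*, that is, a fibration with an associative fibrewise product, over a closed oriented $n$-manifold. We determine the quasi-isomorphism type of the structure that Morse gradient trees induce on chains of $E$, and we prove that it is a homotopy invariant. The main example is the loop fibration $\mathcal LX\to X$, where this structure extends the Chas–Sullivan product [CS].

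The structure is due to Clivio and Riegel [CR]. It lives on the enriched Morse complex $C_*(X,C_*(F))$ of Barraud, Damian, Humilière and Oancea [BDHO], which computes $H_*(E)$. From the moduli spaces of perturbed gradient trees, [CR] builds an operad $\mathcal{MT}$. Once the fibres are replaced by equivalent spaces $\widetilde F_x$, this operad acts on the complex and makes $C_{n+*}(X,C_*(\widetilde F))$ an $\mathcal A_\infty$-algebra. Its product is the generalised Chas–Sullivan product of [GS, Rie].

Two questions are left open there. Is this $\mathcal A_\infty$-algebra a homotopy invariant [CR, §1]? Does the action of $\mathcal{MT}$ depend on the perturbation, on the Morse function, or on the smooth, topological or simple homotopy type of $X$ [CR, §8.4]? We answer both, with no assumption on the fundamental group.

Let $\mathcal U=(U_i)$ be a finite open cover of $X$ whose non-empty intersections $U_{i_0\dots i_p}$ are contractible. The sections of $E$ over an open set form a topological semigroup. The Čech differential and cup product therefore make
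$$\check C(\mathcal U,E)=\bigoplus_{i_0<\dots<i_p}\Sigma^{-p}\,C_*\big(\mathrm{Sec}(U_{i_0\dots i_p},E)\big)$$
a DG algebra. An *equivalence* of monoidal fibrations is a multiplicative map $\tilde h\colon E\to E'$ that covers a homotopy equivalence $h\colon X\to X'$ and is a weak equivalence on fibres.

**Theorem 1** (Theorem 7.2). *The $\mathcal A_\infty$-algebra $C_{n+*}(X,C_*(\widetilde F))$ is quasi-isomorphic to $\check C(\mathcal U,E)$. Equivalent monoidal fibrations give quasi-isomorphic $\mathcal A_\infty$-algebras. Moreover, the structure lifts to $C_{n+*}(X,C_*(F))$, so the fibres need not be replaced.*

**Corollary 2** (Theorem 7.5). *For the loop fibration, the gradient tree $\mathcal A_\infty$-algebra is quasi-isomorphic to the Hochschild cochain algebra $CH^*(C_*(\Omega X),C_*(\Omega X))$. It depends only on the homotopy type of $X$.*

For the trivial fibration, the comparison of gradient trees with cochains is a theorem of Abouzaid [Abo], and Mazuir [Maz] constructed continuation morphisms between different Morse functions. On homology, the loop product is homotopy invariant by [CKS, GS]. There are also ring spectrum models of the loop product [CJ, Kl], and Malm [Mal] compared them with the Hochschild cohomology of the based loop space through Poincaré duality with DG coefficients. These works suggest the form of the answer, but they do not treat gradient trees with coefficients in a fibration, nor the operad $\mathcal{MT}$.

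### 1.1 Trees with free ends

The geometric input is a computation of the homology of $\mathcal{MT}$. We prolong each input of a gradient tree backwards through a compactified stable manifold, and the output forwards through a compactified unstable manifold. The prolonged trees with $k$ inputs form a compact space $Z_k$, and $\mathcal{MT}(k)$ is a shifted chain model of $Z_k$.

We then record only the underlying metric tree and the position of the root. The fibres of this map are towers of discs, so the Vietoris–Begle theorem shows that $Z_k$ has the homology of $X$. No new transversality or gluing result is needed. For $k=1$ the construction is close to the realisation of the flow category in [CJS]; see [Fou] for recent work on that category.

### 1.2 Twisted complexes and invariance

The operad $\mathcal{MT}$ is the endomorphism operad of a twisted complex in the sense of Bondal and Kapranov [BK]. We map it to a twisted complex of contractible fibrations over $X$, which resolves the constant coefficient system. Such resolutions are unique by an acyclic models argument, in the spirit of the Eilenberg–Zilber operad of [HS], and a good cover provides a second one.

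A *pair* is an operad together with an algebra over it. Two pairs are *equivalent* if they are joined by a zigzag of maps that are quasi-isomorphisms on both the operad and the algebra.

**Theorem 3** (Theorem 7.1). *Up to equivalence, the pair $\big(\mathcal{MT},\,C_*(X,C_*(\widetilde F))\big)$ depends only on the equivalence class of the monoidal fibration. Up to an $n$-fold suspension, $H_*(\mathcal{MT})$ is the operad of associative $H^*(X)$-algebras.*

For the loop fibration, the action thus detects none of the data listed in [CR, §8.4]. The operad of contractible fibrations is symmetric, which also lets us go beyond associative products.

**Theorem 4** (Theorem 7.3). *If a topological operad $\mathcal O$ acts fibrewise on $E$, then an enriched Morse complex computing $H_{n+*}(E)$ is a homotopy $C_*(\mathcal O)$-algebra, in a homotopy invariant way.*

For the little cubes operads, this is a Morse-theoretic counterpart of the ring spectra of Gruher and Salvatore [GS].

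### 1.3 Structure of this paper

Section 2 lists the facts that we take from the literature. Section 3 treats twisted complexes, and Section 4 the resolutions just mentioned. Section 5 compares the action of [CR] with a strict action on spaces of sections. Section 6 computes the homology of $\mathcal{MT}$. Section 7 proves the main theorems, and Appendix A checks the signs.

### 1.4 Conventions

The manifold $X$ is smooth, closed, connected and oriented. We fix a Morse–Smale pair $(f,\xi)$, with $f$ decreasing along $\xi$. We write $|x|$ for the index of a critical point, $\|x\|=n-|x|$, and $\|\underline x\|=\sum_i\|x_i\|$.

Spaces are $k$-spaces and fibrations are Hurewicz fibrations. We write $\mathcal PX$ for the Moore paths, $\ell(\gamma)$ for the length of a path, $c_x$ for a constant path, and $\gamma\cdot\beta$ for $\gamma$ followed by $\beta$. The paths from $x$ to $y$ form $\mathcal P(x,y)$. The paths starting in a subset $U$ form $\mathcal P_U$, which is a fibration over $X$ through the endpoint $\mathrm{ev}_1$. Our paths are continuous. Piecewise smooth paths, as in [CR], work equally well, since we only use concatenation, restriction and the fibration property of $(\mathrm{ev}_0,\mathrm{ev}_1)$.

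We use normalised singular chains over $\mathbb Z$, with the shuffle product and the Koszul sign rule. The construction of [CR] is phrased with cubical chains. We read it with simplicial ones, because chains on an operad form an operad only when the cross product is graded commutative.

Operads have identities and are non-symmetric, except in §7.2. Two $\mathcal A_\infty$-algebras are *quasi-isomorphic* if they are joined by a zigzag of $\mathcal A_\infty$-morphisms whose linear terms are quasi-isomorphisms.

## 2 Gradient trees and monoidal fibrations

This section states the properties of the construction of [CR] on which our proofs rely.

### 2.1 Broken flow lines

We regard a broken flow line as a Moore path along which $f$ decreases at unit speed. Those starting at a critical point $x$ form $\overline W^u(x)$, those ending at a critical point $y$ form $\overline W^s(y)$, and those doing both form $\overline{\mathcal L}(x,y)$. In particular $\overline{\mathcal L}(x,x)=\{c_x\}$.

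The space $\overline W^u(x)$ is a closed disc of dimension $|x|$ with interior $W^u(x)$. Its boundary is the union of the faces $\overline{\mathcal L}(x,y)\times\overline W^u(y)$ with $y\ne x$. The endpoint maps are the characteristic maps of a CW structure on $X$ [Qin, Theorems 7.8 and 9.1]. The corresponding statements for $\overline W^s$ follow by reversing $f$.

We orient the unstable manifolds and fix a *representing chain system* [CR, §3.1]. This consists of relative fundamental cycles $s_{x,y}$ of $\overline{\mathcal L}(x,y)$, for $x\neq y$, with
$$\partial s_{x,y}=\sum_z(-1)^{|x|-|z|}s_{x,z}\times s_{z,y}.$$

Let $\mathcal B\subset\mathcal PX$ be the space of broken flow lines that contain at least one critical point.

**Lemma 2.1.** *The space $\mathcal B$ is compact and metrisable. Every fibre of $\mathrm{ev}_0\colon\mathcal B\to X$ and of $\mathrm{ev}_1\colon\mathcal B\to X$ is a closed disc.*

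*Proof.* The space $\mathcal B$ is the union of the images of the compact spaces $\overline W^s(y)\times\overline W^u(y)$ in a metrisable space. An element starting at $p\in W^s(y)$ is the flow line from $p$ to $y$, followed by an arbitrary element of $\overline W^u(y)$. Likewise, the fibre of $\mathrm{ev}_1$ over $p\in W^u(x)$ is $\overline W^s(x)$. ∎

### 2.2 Perturbed trees

For $k\ge2$, let $\overline{\mathcal T}_k$ be the space of planar metric trees with $k$ inputs and internal lengths in $[0,\infty]$. It is a compact contractible polyhedron. We fix admissible perturbation data [CR, §2.2], supported within distance one of the vertices.

If all internal lengths of $T$ are finite, the perturbed flow defines diffeomorphisms $\phi_{T,1},\dots,\phi_{T,k}$ of $X$. The $i$-th one flows from the point at distance one along the $i$-th input to the point at distance one along the output.

For general $T$, call an edge *long* if it is external or has infinite length. The long internal edges cut $T$ into pieces with finite internal lengths. Let $Z_T$ be the space of families $(\gamma_e)$ of elements of $\mathcal B$, indexed by the long edges, such that
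$$\phi_{T',i}(\mathrm{ev}_1\gamma_e)=\mathrm{ev}_0\gamma_{e'}\tag{2.1}$$
whenever $e$ is the $i$-th input and $e'$ is the output of a piece $T'$.

Let $G(\underline x;y)$ be the compactified moduli space of perturbed gradient trees, written $\overline{\mathcal T}{}^{\mathbb X}_k(\underline x;y)$ in [CR], and set $G(x;y)=\overline{\mathcal L}(x,y)$. We use two facts [Abo; Maz, §6; CR, §2.2]. The second spells out the definition of the compactification by broken trees.

* **(T1)** The spaces $G(\underline x;y)$ are compact topological manifolds with boundary. Gluing makes them a $\mathrm{Crit}(f)$-coloured topological operad $G$. For $k\geq 2$, the boundary consists of the broken trees.
* **(T2)** For $k\ge2$, the underlying metric tree and the broken flow line on the output depend continuously on a point of $G(\underline x;y)$. The fibre over $T$ is the subspace of $Z_T$ where the line on the $i$-th input starts at $x_i$ and the line on the output ends at $y$.

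The *path operad* is $\mathcal{PO}(\underline x;y)=\prod_i\mathcal P(x_i,y)$, with composition by concatenation. The paths from the inputs of a tree to its output define a map of operads $\Gamma\colon G\to\mathcal{PO}$ [CR, §4.1]. In arity one it is the inclusion, and we use nothing else about it.

### 2.3 The action on the fibres

A *transitive lifting function* on $E$ is a continuous transport $\Phi\colon E\times_X\mathcal PX\to E$ with $\Phi(v,c_x)=v$ and $\Phi(\Phi(v,\gamma),\beta)=\Phi(v,\gamma\cdot\beta)$. As in [CR], monoidal fibrations come with one, and it need not respect the product $\mu$.

Let $\epsilon\colon WG\to G$ be the Boardman–Vogt resolution [BV]. On each space of operations, $\epsilon$ is a homotopy equivalence and has a continuous section.

In [CR, §7.3], $W\mathcal{PO}$, and hence $WG$, acts on the fibres $F_x$ by the following recursion. Suppose that the root of a labelled tree carries $(\lambda_1,\dots,\lambda_l)$ and that its $i$-th incoming edge has length $t_i$. Cut off the final fraction $t_i$ of $\lambda_i$, and append the rest to the root label of the $i$-th subtree. Evaluate this subtree, transport the result along the final fraction, and multiply the $l$ results.

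This makes sense for any space over $X$ with such $\mu$ and $\Phi$. Three properties follow by induction on the tree.

* **(W1)** The action is natural for maps over $X$ that commute with $\mu$ and $\Phi$.
* **(W2)** The action of the unary operations factors through $\epsilon$.
* **(W3)** If transport along every path is multiplicative, the whole action factors through $\epsilon$. It is then given by transporting and multiplying.

Finally, $\widetilde F$ denotes any $G$-algebra with a weak equivalence of $WG$-algebras $\rho\colon F\to\epsilon^*\widetilde F$, as in [CR, §7.3].

## 3 Twisted complexes

In this section, we express $\mathcal{MT}$ as an endomorphism operad and prove two lemmas about changing the underlying object.

### 3.1 Notation

Let $\mathcal D$ be a coloured operad in chain complexes. A *twisted complex* $N=(\bigoplus_i\Sigma^{d_i}V_i,\delta)$ is a finite ordered formal sum of shifted colours, with a strictly triangular matrix $\delta$ of unary operations of total degree $-1$ such that $\partial\delta+\delta\circ\delta=0$.

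Twisted complexes are the colours of a larger operad. The complex $\mathcal D(N_1,\dots,N_k;N_0)$ is the sum, over all choices of summands, of
$$\mathrm{Hom}(\Sigma^{d_{i_1}}\otimes\dots\otimes\Sigma^{d_{i_k}},\Sigma^{d_{i_0}})\otimes\mathcal D(V_{i_1},\dots,V_{i_k};V_{i_0}),$$
with differential
$$d\theta=\partial\theta+\delta\circ\theta-(-1)^{|\theta|}\sum_j\theta\circ_j\delta.\tag{3.1}$$
We put $\mathrm{End}(N)(k)=\mathcal D(N,\dots,N;N)$ for $k\geq1$.

A $\mathcal D$-algebra $A$ extends to twisted complexes by $A(N)=(\bigoplus_i\Sigma^{d_i}A(V_i),\partial+\delta)$, and $\mathrm{End}(N)$ acts on $A(N)$. The same formula applies to covariant modules over the unary operations. For a contravariant module $B$, we put $B(N)=\bigoplus_i\Sigma^{-d_i}B(V_i)$, with differential $\beta\mapsto\partial\beta-(-1)^{|\beta|}\beta\circ\delta$.

Since $\delta$ is triangular, all these complexes have finite filtrations with untwisted quotients. Hence a map of operads, algebras or modules that is a quasi-isomorphism on colours remains one on twisted complexes. We use this without further comment.

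### 3.2 Changing the twisted complex

A map of pairs $(P,A)\to(P',A')$ consists of a map of operads $P\to P'$ and a map of $P$-algebras $A\to A'$.

**Lemma 3.1.** *If $\phi\colon N\to N'$ is a homotopy equivalence of twisted complexes, then $(\mathrm{End}(N),A(N))$ and $(\mathrm{End}(N'),A(N'))$ are equivalent pairs for every algebra $A$.*

*Proof.* Suppose first that $\phi$ has a right inverse as a graded map. Define an operad by
$$P(k)=\{(\theta,\theta')\in \mathrm{End}(N)(k)\times \mathrm{End}(N')(k)\mid \phi\circ\theta=\theta'\circ(\phi,\dots,\phi)\}.$$
This is the fibre product of two quasi-isomorphisms to $\mathcal D(N,\dots,N;N')$, and the first of them is surjective. So both projections of $P$ are quasi-isomorphisms. They give maps from $(P,A(N))$ to the two pairs, using the identity and $A(\phi)$ on algebras.

In general, let $K$ be the desuspended cone of $\mathrm{id}_{N'}$. It is contractible, and its projection $p\colon K\to N'$ has a graded right inverse. The first case applies to the projection $N\oplus K\to N$ and to $(\phi,p)\colon N\oplus K\to N'$. ∎

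An *$\mathcal A_\infty$-structure on $N$* is a map of operads $\mathcal A_\infty\to\mathrm{End}(N)$.

**Lemma 3.2.** *Let $N$ and $N'$ carry $\mathcal A_\infty$-structures. Let $\phi\colon N\to N'$ be a cycle of degree zero with $[\phi\circ m_2]=[m_2'\circ(\phi,\phi)]$. Suppose that the complexes $\mathcal D(N,\dots,N;N')$ have no homology in positive degrees. Then $\phi$ is the linear term of an $\mathcal A_\infty$-morphism. In particular, so is $A(\phi)$ for every algebra $A$.*

*Proof.* The equation of arity $k$ for an $\mathcal A_\infty$-morphism reads $d\phi_k=o_k$. Here $o_k$ is the signed sum of the terms $\phi_j\circ_i m_l$ and $m'_l\circ(\phi_{k_1},\dots,\phi_{k_l})$ with $l\ge2$. It has degree $k-2$ and involves only $\phi_1,\dots,\phi_{k-1}$. It is a cycle by the $\mathcal A_\infty$-relations and the equations of lower arity. It is a boundary for $k=2$ by the first assumption, and for $k\ge3$ by the second. ∎

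### 3.3 The Morse twisted complex

Let $\sigma_{x,y}$ be the standard generator of $\mathrm{Hom}(\Sigma^{|x|},\Sigma^{|y|})$. The element $\mathfrak m=\sum\sigma_{x,y}\otimes s_{x,y}$ makes $\bigoplus_x\Sigma^{|x|}x$ a twisted complex over $C_*(G)$. By definition [CR, §8.1], $\mathcal{MT}$ is its endomorphism operad. It is convenient to desuspend and to work with
$$M=\Sigma^{-n}\Big(\bigoplus_x\Sigma^{|x|}x,\ \mathfrak m\Big).$$
Thus $\mathcal{MT}=\mathrm{End}(\Sigma^nM)$ is the $n$-fold suspension of $\mathrm{End}(M)$, and $(C_*F)(M)=C_{n+*}(X,C_*(F))$.

The main theorem of [CR, §8.2] provides a map $\iota\colon\mathcal A_\infty\to\mathrm{End}(M)$. We only use that the components of $\iota(m_2)$ are relative fundamental cycles of the spaces $G(x_1,x_2;y)$.

Concatenation makes $C_*\overline W^u$ a contravariant module and $C_*\overline W^s$ a covariant module. The next lemma is proved in Appendix A.

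**Lemma 3.3.** *There are cycles $a\in(C_*\overline W^u)(M)$ of degree $n$ and $b\in(C_*\overline W^s)(M)$ of degree $0$ whose components are relative fundamental cycles of the discs. In particular, $\partial a=(-1)^na\circ\delta$ and $\partial b=-\delta\circ b$.*

Transport along the paths of $a$ defines a chain map $\Psi_E\colon(C_*F)(M)\to C_{n+*}(E)$. The Fibration Theorem states that it is a quasi-isomorphism [BDHO, Theorem 7.2.1; CR, Theorem A.1].

## 4 Cochain models

In this section, we define a class of twisted complexes whose endomorphism operads are homotopy invariant. It contains a Čech example and a Morse example.

### 4.1 Contractible fibrations

Let $\mathcal S_X$ be the operad whose colours are the fibrations $V\to X$ with contractible total space, and whose operations are
$$\mathcal S_X(V_1,\dots,V_k;V)=\prod_{i=1}^k\mathrm{Map}_X(V,V_i),\qquad k\ge0.$$
Composition is composition of maps. We put $\mathcal D_X=C_*(\mathcal S_X)$.

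For a monoidal fibration $E$, the operations of positive arity act on the spaces $\mathrm{Map}_X(V,E)$ by
$$(g_1,\dots,g_k)\cdot(s_1,\dots,s_k)=\mu(s_1g_1,\dots,s_kg_k).$$
We write $E(N)$ for the value of the resulting chain algebra on a twisted complex $N$. For the trivial fibration we write $\mathbb Z(N)$. This finite free complex equals the complex $\mathcal D_X(\,;N)$ of nullary operations.

**Lemma 4.1.** *Let $V$ be a contractible space over $X$, let $v\in V$ lie over $z$, and let $E\to X$ be a fibration. Evaluation at $v$ is a weak equivalence $\mathrm{Map}_X(V,E)\to E_z$.*

*Proof.* Evaluation maps the fibration $\mathrm{Map}(V,E)\to\mathrm{Map}(V,X)$ to $E\to X$. It is a homotopy equivalence on total spaces and on bases, hence a weak equivalence on fibres. ∎

**Definition 4.2.** A *cochain model* is a twisted complex $N$ over $\mathcal D_X$, with a cycle $u\in\mathbb Z(N)$ of degree zero, such that
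$$u^*\colon\mathcal D_X(N;V)\to\mathcal D_X(\,;V)=\mathbb Z$$
is a quasi-isomorphism for every colour $V$. It is *multiplicative* if it carries an $\mathcal A_\infty$-structure with $[m_2(u,u)]=[u]$.

Let $N|_z$ be the value on $N$ of the contravariant module $V\mapsto C_*(V_z)$. Pairing the augmentation with $u$ gives a map $N|_z\to\mathbb Z$. By Lemma 4.1, $(N,u)$ is a cochain model if and only if this map is a quasi-isomorphism for every $z\in X$.

**Proposition 4.3.** *For a cochain model $(N,u)$ and any twisted complex $N'$, the map*
$$\mathcal D_X(N,\dots,N;N')\to\mathbb Z(N'),\qquad\theta\mapsto\theta(u,\dots,u),$$
*is a quasi-isomorphism in every arity.*

*Proof.* By filtering $N'$, we may assume that it is a colour $V$. The cross product
$$\mathcal D_X(N;V)^{\otimes k}\to\mathcal D_X(N,\dots,N;V)$$
is a quasi-isomorphism by the Eilenberg–Zilber theorem. Its composite with the map in the statement is $(u^*)^{\otimes k}$. This is a quasi-isomorphism because $u^*$ is one between bounded below complexes of free abelian groups. ∎

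### 4.2 The Čech model

Let $\mathcal U$ be a cover as in the introduction, and let $\sigma$ run over the simplices of its nerve. Each $\mathcal P_{U_\sigma}$ is a colour of $\mathcal S_X$. For a face $\tau\subset\sigma$, the inclusion $\mathcal P_{U_\sigma}\subset\mathcal P_{U_\tau}$ is a unary operation from $\mathcal P_{U_\tau}$ to $\mathcal P_{U_\sigma}$. The Čech coboundary therefore defines a twisted complex
$$N_{\mathcal U}=\bigoplus_\sigma\Sigma^{-\dim\sigma}\,\mathcal P_{U_\sigma}.$$
The front and back faces of a simplex give the Čech cup product, a strictly associative cycle $m_2\in\mathrm{End}(N_{\mathcal U})(2)$. The complex $\mathbb Z(N_{\mathcal U})$ is the integral Čech complex, so its homology is $H^{-*}(X)$. Let $u$ be its unit cocycle.

**Lemma 4.4.** *The pair $(N_{\mathcal U},u)$ is a multiplicative cochain model. Restriction to constant paths is a quasi-isomorphism of DG algebras $E(N_{\mathcal U})\to\check C(\mathcal U,E)$.*

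*Proof.* The complex $N_{\mathcal U}|_z$ is the Mayer–Vietoris complex of the contractible space of paths ending at $z$, covered by the open sets $\mathrm{ev}_0^{-1}(U_i)$. Its augmentation is thus a quasi-isomorphism. The second claim follows from Lemma 4.1. ∎

**Proposition 4.5.** *Let $(N,u)$ and $(N',u')$ be cochain models.*

1. *There is a homotopy equivalence $\phi\colon N\to N'$ with $[\phi u]=[u']$.*
2. *We have $H_*(\mathrm{End}(N)(k))\cong H^{-*}(X)$ for all $k$, and every partial composition is the cup product.*
3. *If both models are multiplicative, then $\phi$ is the linear term of an $\mathcal A_\infty$-morphism.*

*Proof.* (1) Proposition 4.3 gives cycles $\phi$ and $\psi$ with $[\phi u]=[u']$ and $[\psi u']=[u]$. By the same proposition, both composites are homologous to identities.

(2) By (1) and Lemma 3.1, we may take $N=N_{\mathcal U}$. For a Čech cocycle $c$, consider the operation
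$$(\alpha_1,\dots,\alpha_k)\mapsto c\cup\alpha_1\cup\dots\cup\alpha_k.$$
It evaluates to $c$ on $(u,\dots,u)$, so these operations represent all homology classes. A partial composite of the operations for $c$ and $c'$ evaluates to $c\cup c'$.

(3) By (1), $\mathbb Z(N')$ has homology $H^{-*}(X)$. By Proposition 4.3, the complexes $\mathcal D_X(N,\dots,N;N')$ then have no homology in positive degrees. Both $\phi\circ m_2$ and $m_2'\circ(\phi,\phi)$ send $(u,u)$ to the class of $u'$, so they are homologous. Lemma 3.2 applies. ∎

### 4.3 Changing the base

**Proposition 4.6.** *Let $\tilde h\colon E\to E'$ be an equivalence of monoidal fibrations over $h\colon X\to X'$. Let $N$ and $N'$ be cochain models for $X$ and $X'$. Then $(\mathrm{End}(N),E(N))$ and $(\mathrm{End}(N'),E'(N'))$ are equivalent pairs. If both models are multiplicative, the $\mathcal A_\infty$-algebras $E(N)$ and $E'(N')$ are quasi-isomorphic.*

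*Proof.* Since $h$ is a homotopy equivalence, it pulls contractible fibrations back to contractible fibrations. This gives a map of operads $h^*\colon\mathcal S_{X'}\to\mathcal S_X$. By Lemma 4.1, it is a weak equivalence on each space of operations, and the maps
$$\mathrm{Map}_{X'}(V,E')\to\mathrm{Map}_X(h^*V,h^*E')\leftarrow\mathrm{Map}_X(h^*V,E)$$
are weak equivalences. We obtain quasi-isomorphisms of pairs
$$(\mathrm{End}(N'),E'(N'))\to(\mathrm{End}(h^*N'),(h^*E')(h^*N'))\leftarrow(\mathrm{End}(h^*N'),E(h^*N')).$$
Since $(h^*N')|_z=N'|_{h(z)}$, the twisted complex $h^*N'$ is a cochain model, and it is multiplicative if $N'$ is. We compare it with $N$ by Proposition 4.5 and Lemma 3.1. ∎

**Remark 4.7.** We will need to follow these maps on homology. Let $\mathrm{Tot}(N)$ be the value on a cochain model $N$ of the contravariant module $V\mapsto C_*(V)$. It is quasi-isomorphic to the dual of $\mathbb Z(N)$, so $H_n(\mathrm{Tot}(N))\cong H_n(X)\cong\mathbb Z$. Pairing with a generator, through the evaluations $V\times\mathrm{Map}_X(V,E)\to E$, gives a map
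$$\mathrm{cap}\colon H_*(E(N))\to H_{n+*}(E),$$
defined up to sign and natural in $E$. Both $\phi$ and the projections $h^*V\to V$ induce quasi-isomorphisms on $\mathrm{Tot}$ that are compatible with evaluation. So $\mathrm{cap}$ takes the isomorphism $H_*(E(N))\cong H_*(E'(N'))$ above to $\pm\tilde h_*$.

### 4.4 The Morse model

A path $\lambda\in\mathcal P(x,y)$ defines a map $\mathcal P_y\to\mathcal P_x$ over $X$, namely $\gamma\mapsto\lambda\cdot\gamma$. This gives maps of operads
$$G\xrightarrow{\ \Gamma\ }\mathcal{PO}\to\mathcal S_X,\qquad x\mapsto\mathcal P_x.$$
Let $M_f$ be the image of $M$. Applying the augmentation to $b$ gives a cycle $u\in\mathbb Z(M_f)$.

**Proposition 4.8.** *The pair $(M_f,u)$ is a cochain model.*

*Proof.* We have $M_f|_z=\bigoplus_x\Sigma^{\|x\|}C_*(\mathcal P(x,z))$. Let $Y$ be the contractible space of paths ending at $z$. Concatenation with the paths of $b$ is a chain map $M_f|_z\to C_*(Y)$, and its composite with the augmentation of $Y$ is the pairing with $u$.

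Filter the source by $\|x\|$, and filter $Y$ by the preimages under $\mathrm{ev}_0$ of the skeleta of the stable cell structure. Concatenation $\overline W^s(x)\times\mathcal P(x,z)\to Y$ is a fibre homotopy trivialisation of $\mathrm{ev}_0$ over the cell of $x$. Each component of $b$ is a relative fundamental cycle, so the map is a quasi-isomorphism on associated graded complexes. This is the argument of the Fibration Theorem, applied to $-f$. ∎

## 5 Strictifying the action

In this section, we compare the algebra of [CR] with $E(M_f)$. The difficulty is that transport does not respect the product, so we deform the transport.

### 5.1 The fibration of sections

Pullback along $\mathrm{ev}_0\colon\mathcal PX\to X$ has a right adjoint on $k$-spaces over $X$ [MS, §2.1]. Hence there is a space $E^c$ over $X$ such that maps $Y\to E^c$ over $X$ correspond to maps $Y\times_X\mathcal PX\to E$ covering $\mathrm{ev}_1$. Its fibres are
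$$F^c_y=\mathrm{Map}_X(\mathcal P_y,E),$$
and we give it the pointwise product. The map $q\colon E^c\to E$ with $q(s)=s(c_y)$ is multiplicative. By Lemma 4.1, it is a weak equivalence on fibres.

Let $r\in[0,1]$, $s\in F^c_x$, $\lambda\in\mathcal P(x,y)$ and $\gamma\in\mathcal P_y$. Write $\lambda\cdot\gamma=\gamma'\cdot\gamma''$ with $\ell(\gamma'')=(1-r)\ell(\lambda)$, and set
$$\Phi_r(s,\lambda)(\gamma)=\Phi(s(\gamma'),\gamma'').$$

**Lemma 5.1.** *The maps $\Phi_r$ form a continuous family of transitive lifting functions on $E^c$. They satisfy*
$$q\,\Phi_0(s,\lambda)=\Phi(q(s),\lambda),\qquad\Phi_1(s,\lambda)(\gamma)=s(\lambda\cdot\gamma).$$

*Proof.* The formula is continuous in $(r,s,\lambda,\gamma)$, so continuity follows from the universal property. The two identities and $\Phi_r(s,c_x)=s$ are immediate.

To compute $\Phi_r(\Phi_r(s,\lambda),\lambda')(\gamma)$, we remove from $\lambda\cdot\lambda'\cdot\gamma$ a final segment of length $(1-r)\ell(\lambda')$, and then a further one of length $(1-r)\ell(\lambda)$. We apply $s$ to what remains and transport along the two segments. As $\Phi$ is transitive, the result is $\Phi_r(s,\lambda\cdot\lambda')(\gamma)$. ∎

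We equip $E^c$ with $\Phi_1$. This transport is multiplicative, so $F^c$ is a $G$-algebra by (W3). It is the restriction of the $\mathcal S_X$-algebra of §4.1, and therefore $(C_*F^c)(M)=E(M_f)$.

Let $\widehat E$ be the space of maps $\omega\colon[0,1]\to E^c$ with image in a single fibre. We give it the pointwise product and the transitive lifting function
$$\widehat\Phi(\omega,\lambda)(r)=\Phi_r(\omega(r),\lambda).$$
By Lemma 5.1, the maps $\omega\mapsto q(\omega(0))$ and $\omega\mapsto\omega(1)$ commute with product and transport. By (W1), we obtain weak equivalences of $WG$-algebras
$$\epsilon^*\widetilde F\xleftarrow{\ \rho\ }F\longleftarrow\widehat F\longrightarrow\epsilon^*F^c.\tag{5.1}$$

### 5.2 Lifting the twisted complex

**Proposition 5.2.** *There are an operad $P$, a surjective quasi-isomorphism $P\to\mathrm{End}(M)$, and quasi-isomorphisms of $P$-algebras*
$$(C_*\widetilde F)(M)\xleftarrow{\ \rho\ }(C_*F)(M)\longleftarrow(C_*\widehat F)(M)\longrightarrow E(M_f).$$
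*On the two outer terms, $P$ acts through $\mathrm{End}(M)$.*

*Proof.* On each complex of operations, $\epsilon\colon C_*(WG)\to C_*(G)$ is surjective with acyclic kernel. We lift the components $\delta_{x,y}$ of the differential of $M$ by induction on $|x|-|y|$.

The element $c=-\sum_z\delta^W_{z,y}\circ\delta^W_{x,z}$ is a cycle with $\epsilon(c)=\partial\delta_{x,y}$. For any lift $\delta'$ of $\delta_{x,y}$, the cycle $c-\partial\delta'$ lies in the kernel, so it equals $\partial\kappa$ for some $\kappa$ in the kernel. Put $\delta^W_{x,y}=\delta'+\kappa$.

This defines a twisted complex $M^W$ over $C_*(WG)$ with image $M$. We take $P=\mathrm{End}(M^W)$ and evaluate (5.1) on $M^W$. By (W2), each of the four algebras has the same underlying complex on $M^W$ as on $M$. ∎

## 6 The homology of the Morse tree operad

In this section, we show that passing from gradient trees to contractible fibrations loses no information.

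**Theorem 6.1.** *The map of operads $\mathrm{End}(M)\to\mathrm{End}(M_f)$ is a quasi-isomorphism. The class of $\iota(m_2)$ generates $H_0(\mathrm{End}(M)(2))\cong\mathbb Z$.*

We prove this in §6.3, after studying the space of trees with free ends.

### 6.1 The space $Z_k$

For $k\ge1$, put
$$D(\underline x;y)=\overline W^u(y)\times\overline W^s(x_1)\times\dots\times\overline W^s(x_k).$$
This is a disc of dimension $|y|+\|\underline x\|$. Let $Z_k$ be the quotient of $\coprod G(\underline x;y)\times D(\underline x;y)$ by the relations
$$(t,\lambda\cdot\beta,\underline\gamma)\sim(\lambda\circ t,\beta,\underline\gamma),\qquad
(t,\beta,\dots,\gamma_i\cdot\lambda,\dots)\sim(t\circ_i\lambda,\beta,\dots,\gamma_i,\dots),$$
where $\lambda$ is a broken trajectory between critical points.

Cut $\beta$ at its last critical point and each $\gamma_i$ at its first, and glue the trajectories so obtained to $t$. The result is unchanged by the relations. So every class has exactly one representative whose disc coordinate is an interior point.

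Let $Z_k^{(d)}$ be the image of the terms with $|y|+\|\underline x\|\le d$. It is obtained from $Z_k^{(d-1)}$ by attaching the terms $G\times D$ with $\dim D=d$ along $G\times\partial D$. The attaching maps are continuous because they are continuous on each of the finitely many closed faces.

By (T1), the spaces $G\times D$ and $G\times\partial D$ are compact metrisable ANRs. An adjunction space of such spaces is again one [Hu, Chapter VI]. Thus $Z_k$ is a compact metrisable ANR. Its homology is finitely generated, and its Čech and singular cohomology agree.

The cross product of an operation with $a$ and with $k$ copies of $b$ defines a map
$$\Theta\colon\mathrm{End}(M)(k)\to C_{n+*}(Z_k),\qquad\theta\mapsto a\circ\theta\circ(b,\dots,b).$$

**Lemma 6.2.** *The map $\Theta$ is a quasi-isomorphism.*

*Proof.* The relations defining $Z_k$ say that this expression is associative with respect to unary operations. By Lemma 3.3,
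$$\partial\Theta(\theta)=(-1)^n\,a\circ\Big(\delta\circ\theta+\partial\theta-(-1)^{|\theta|}\sum_j\theta\circ_j\delta\Big)\circ(b,\dots,b)=(-1)^n\Theta(d\theta).$$
So $\Theta$ is a chain map to the desuspended complex.

Filter $\mathrm{End}(M)(k)$ by $|y|+\|\underline x\|$, a quantity which the twisting terms of (3.1) lower. On associated graded complexes, $\Theta$ is the sum of the maps
$$C_*(G)\to C_{*+d}(G\times D,G\times\partial D)$$
given by the cross product with a relative fundamental cycle of $D$, followed by the excision map to $C_{*+d}(Z_k^{(d)},Z_k^{(d-1)})$. Both steps are quasi-isomorphisms. ∎

### 6.2 The endpoint map

Let $\mathrm{end}\colon Z_k\to X$ send the class of $(t,\beta,\underline\gamma)$ to the endpoint of $\beta$.

**Proposition 6.3.** *The map $\mathrm{end}$ induces an isomorphism on homology.*

*Proof.* We use the Vietoris–Begle theorem [Sp, Theorem 6.9.15]: a continuous surjection of compact Hausdorff spaces whose fibres have the Čech cohomology of a point induces an isomorphism on Čech cohomology. By §6.1, it suffices to prove that $\mathrm{end}$ induces an isomorphism on Čech cohomology.

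For $k=1$, concatenation is a continuous bijection $Z_1\to\mathcal B$, hence a homeomorphism. It identifies $\mathrm{end}$ with $\mathrm{ev}_1$, whose fibres are discs by Lemma 2.1.

Let $k\ge2$. By (T2), the underlying metric tree defines a continuous map $\mathrm{sh}\colon Z_k\to\overline{\mathcal T}_k$. The line on the output, followed by $\beta$, defines a continuous map $Z_k\to\mathcal B$. Its starting point gives a map $\mathrm{root}\colon Z_k\to X$, which is homotopic to $\mathrm{end}$ along this line. Since $\overline{\mathcal T}_k$ is contractible, it suffices to show that every fibre of
$$(\mathrm{sh},\mathrm{root})\colon Z_k\to\overline{\mathcal T}_k\times X$$
has the Čech cohomology of a point. In particular, this will show that the map is surjective.

Fix $(T,p)$. Concatenating $\beta$ and the $\gamma_i$ with the lines on the external edges gives a continuous map $\mathrm{sh}^{-1}(T)\to Z_T$. It is bijective by (T2) and the normal form of §6.1. It is a homeomorphism by compactness.

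Number the long edges $e_0,\dots,e_m$ so that $e_0$ is the output of $T$ and the inputs of each piece come after its output. Let $Y_j$ be the compact space of families $(\gamma_{e_0},\dots,\gamma_{e_j})$ with $\mathrm{ev}_0\gamma_{e_0}=p$ that satisfy the conditions (2.1) among these edges. The fibre over $(T,p)$ is $Y_m$, and $Y_0$ is a disc by Lemma 2.1.

For $j\geq1$, exactly one condition relates $\gamma_{e_j}$ to the earlier lines. Since $\phi_{T',i}$ is a diffeomorphism, this condition prescribes the endpoint of $\gamma_{e_j}$. By Lemma 2.1, every fibre of $Y_j\to Y_{j-1}$ is therefore a disc. Applying the Vietoris–Begle theorem $m$ times shows that $Y_m$ has the Čech cohomology of a point. ∎

### 6.3 Proof of Theorem 6.1

Consider the square
$$\begin{array}{ccc}
\mathrm{End}(M)(k)&\xrightarrow{\ \Theta\ }&C_{n+*}(Z_k)\\[2pt]
\big\downarrow&&\big\downarrow{\scriptstyle\mathrm{end}_*}\\[2pt]
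\mathbb Z(M_f)&\xrightarrow{\ \Psi_X\ }&C_{n+*}(X)
\end{array}$$
whose left side is the composite
$$\mathrm{End}(M)(k)\to\mathrm{End}(M_f)(k)\xrightarrow{\ \theta\mapsto\theta(u,\dots,u)\ }\mathbb Z(M_f).$$
The square commutes. Indeed, $\mathrm{end}$ depends only on the coordinate $\beta$, and projecting a cross product to one factor applies the augmentation to the others.

The top, right and bottom maps are quasi-isomorphisms by Lemma 6.2, Proposition 6.3 and the Fibration Theorem. Evaluation on $(u,\dots,u)$ is one by Propositions 4.3 and 4.8. Hence so is $\mathrm{End}(M)(k)\to\mathrm{End}(M_f)(k)$. By Proposition 4.5, $H_0(\mathrm{End}(M)(2))\cong\mathbb Z$.

Since $Z_2$ is non-empty, some space $G(x_1,x_2;y)$ is non-empty. Project $\mathrm{End}(M)(2)$ to the suitably shifted chains of this space relative to its boundary. This is a chain map, because by (T1) the twisting terms are supported in the boundary. It takes $\iota(m_2)$ to a fundamental cycle, whose class is non-zero and indivisible. So $[\iota(m_2)]$ is a generator. ∎

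## 7 From gradient trees to homotopy invariants

We now assemble the results, extend them to other operads, and discuss examples.

### 7.1 Main theorems

**Theorem 7.1.** *Let $E$ be a monoidal fibration. For all choices in the construction of [CR], the pair $(\mathcal{MT},C_*(X,C_*(\widetilde F)))$ is equivalent to*
$$\big(\mathrm{End}(\Sigma^nN_{\mathcal U}),\ E(\Sigma^nN_{\mathcal U})\big).$$
*Equivalent monoidal fibrations give equivalent pairs. Moreover,*
$$H_j(\mathcal{MT}(k))\cong H^{\,n(1-k)-j}(X),$$
*and after desuspending $n$ times all partial compositions are the cup product.*

*Proof.* By Proposition 5.2 and Theorem 6.1, the pair $(\mathrm{End}(M),(C_*\widetilde F)(M))$ is equivalent to $(\mathrm{End}(M_f),E(M_f))$. By Proposition 4.8, $M_f$ is a cochain model. Propositions 4.5 and 4.6 now give the desuspended versions of all the claims. Finally, $n$ is a homotopy invariant of $X$, and $n$-fold suspension shifts arity $k$ by $n(1-k)$. ∎

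**Theorem 7.2.** *Let $E$ be a monoidal fibration, and give $C_{n+*}(X,C_*(\widetilde F))$ the $\mathcal A_\infty$-structure of [CR].*

1. *The complex $C_{n+*}(X,C_*(F))$ has an $\mathcal A_\infty$-structure for which $\rho$ is a strict quasi-isomorphism.*
2. *These $\mathcal A_\infty$-algebras are quasi-isomorphic to $\check C(\mathcal U,E)$.*
3. *An equivalence $\tilde h\colon E\to E'$ gives a zigzag of $\mathcal A_\infty$-quasi-isomorphisms between the algebras of $E$ and $E'$. It induces $\pm\tilde h_*\colon H_*(E)\to H_*(E')$.*

*Proof.* The map $P\to\mathrm{End}(M)$ of Proposition 5.2 is surjective with acyclic kernel. The operad $\mathcal A_\infty$ is free on the $m_k$, and $\partial m_k$ involves only lower arities. So $\iota$ lifts to $P$, one generator at a time. The zigzag of Proposition 5.2 then consists of strict quasi-isomorphisms of $\mathcal A_\infty$-algebras. This proves (1).

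The structure on the last term $E(M_f)$ comes from the image of $\iota$ in $\mathrm{End}(M_f)$. By Theorem 6.1, $[m_2(u,u)]=\pm[u]$. After replacing $u$ by $-u$ if necessary, $M_f$ is a multiplicative cochain model. Proposition 4.5(3) and Lemma 4.4 now give (2), and Proposition 4.6 gives the zigzag in (3).

It remains to identify the map on homology. The cycle $a$ defines a class in $H_n(\mathrm{Tot}(M_f))$. Its pairing with $u$ is the generator $\Psi_X(u)$ of $H_n(X)$, so this class is a generator. Since $q\,\Phi_1(s,\gamma)=s(\gamma)$, the corresponding map $\mathrm{cap}$ is $q_*\Psi_{E^c}$.

The map $\Psi$ is natural for maps that commute with transport, and the maps $\omega\mapsto q(\omega(0))$ and $\omega\mapsto q(\omega(1))$ from $\widehat E$ to $E$ are homotopic. So the zigzag of Proposition 5.2 identifies $\mathrm{cap}$ with $\Psi_E$ on homology. Remark 4.7 completes the proof. ∎

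### 7.2 Other operads

In this subsection, operads are symmetric and may have nullary operations. Let $\mathcal Com$ be the operad with $\mathbb Z$ in every arity. The space $E^c$ and its transport $\Phi_1$ are defined for any fibration $E$. By the Fibration Theorem, $E(M_f)=C_{n+*}(X,C_*(F^c))$ computes $H_{n+*}(E)$.

**Theorem 7.3.** *There is an operad $\mathcal E$, depending only on the Morse data, with a surjective quasi-isomorphism $\mathcal E\to\mathcal Com$ and the following property. If a topological operad $\mathcal O$ acts fibrewise on a fibration $E$, then the aritywise tensor product $\mathcal E\otimes C_*(\mathcal O)$ acts on $C_{n+*}(X,C_*(F^c))$. In particular, every cofibrant resolution of $C_*(\mathcal O)$ acts on this complex.*

*An equivalence of fibrewise $\mathcal O$-algebras gives an equivalence of the resulting pairs, compatible with their maps to $C_*(\mathcal O)$.*

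*Proof.* Permuting factors makes $\mathcal S_X$ a symmetric operad. For a cochain model $N$, we include the nullary operations in $\mathrm{End}(N)$. Let $\mathcal E_N$ be the suboperad spanned by the elements of positive degree and the cycles of degree zero.

Send a cycle $\theta$ of degree zero to the integer $\kappa$ with $[\theta(u,\dots,u)]=\kappa[u]$. This defines a map of symmetric operads $\mathcal E_N\to\mathcal Com$. It is a surjective quasi-isomorphism by Propositions 4.3 and 4.5. We take $\mathcal E=\mathcal E_{M_f}$.

The space $\mathrm{Map}_X(V,E)$ is an $\mathcal O$-algebra, naturally in $V$. Hence $\mathcal S_X\times\mathcal O$ acts on these spaces, and $\mathcal E_N\otimes C_*(\mathcal O)$ acts on $E(N)$. Since $C_*(\mathcal O)$ is degreewise free, the map $\mathcal E\otimes C_*(\mathcal O)\to C_*(\mathcal O)$ is a surjective quasi-isomorphism. A cofibrant resolution lifts along it.

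The zigzags in Lemma 3.1 and Proposition 4.6 respect permutations, nullary operations and the action of $\mathcal O$. They preserve the class $[u]$, and hence the maps to $\mathcal Com$. Truncating them as above and tensoring with $C_*(\mathcal O)$ proves the last claim. ∎

### 7.3 Examples

**Example 7.4.** For the trivial fibration, $\check C(\mathcal U,X)$ is the simplicial cochain algebra of the nerve. Theorem 7.2 then recovers the comparison of [Abo], and Theorem 7.3 gives an $E_\infty$-structure on the ordinary Morse complex.

We turn to the fibration $\mathcal LX\to X$ of Moore loops under concatenation. Fix a base point $\star$, and put $\Omega=\mathcal P(\star,\star)$, $\Lambda=C_*(\Omega)$ and $\Lambda^e=\Lambda\otimes\Lambda^{\mathrm{op}}$.

**Theorem 7.5.** *The DG algebra $\check C(\mathcal U,\mathcal LX)$, and hence the gradient tree $\mathcal A_\infty$-algebra of $\mathcal LX$, is quasi-isomorphic to $CH^*(\Lambda,\Lambda)$ with its cup product. Both this $\mathcal A_\infty$-algebra and the $\mathcal{MT}$-action depend only on the homotopy type of $X$.*

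*Proof.* A homotopy equivalence $h$ induces an equivalence $\mathcal Lh$ of monoidal fibrations. So the last claim follows from Theorems 7.1 and 7.2. For the first, we let the Čech algebra act on a resolution of the bimodule $\Lambda$.

For an open set $U$, let $\Omega_U$ be the space of pairs $(\gamma,\beta)\in\mathcal P(\star,p)\times\mathcal P(p,\star)$ with $p\in U$. The monoid $\Omega$ acts on it from both sides. Consider the Mayer–Vietoris complex
$$R=\bigoplus_\sigma\Sigma^{\dim\sigma}C_*(\Omega_{U_\sigma}).$$
Concatenation $\Omega_X\to\Omega$ is a homotopy equivalence, by sliding the break point to the start. So $R\to C_*(\Omega_X)\to\Lambda$ is a quasi-isomorphism of bimodules.

A section $s\in\mathrm{Sec}(U,\mathcal LX)$ acts on $\Omega_U$ by $(\gamma,\beta)\mapsto(\gamma,s(p)\cdot\beta)$. This left action commutes with the bimodule structure and with inclusions of open sets. The Čech cap product therefore makes $R$ a left $\check C(\mathcal U,\mathcal LX)$-module in $\Lambda$-bimodules. Explicitly, a cochain on the back face $i_j\dots i_p$ acts on the summand $i_0\dots i_p$, and the result lies in the summand $i_0\dots i_j$.

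Let $Q=B(\Lambda^e,\Lambda^e,-)$ be the bar resolution. It is a DG functor, and its values on the modules considered here are semi-free. We obtain a map of DG algebras
$$\check C(\mathcal U,\mathcal LX)\to\mathrm{End}_{\Lambda^e}(QR).\tag{7.1}$$

To prove that (7.1) is a quasi-isomorphism, we compose it with the quasi-isomorphism $\mathrm{End}_{\Lambda^e}(QR)\to\mathrm{Hom}_{\Lambda^e}(QR,\Lambda)$ and filter by $\dim\sigma$. The map $R\to\Lambda$ vanishes on the summands with $\dim\sigma>0$. So, up to shifts and signs, the associated graded map is the sum of the maps
$$C_*(\mathrm{Sec}(U_\sigma,\mathcal LX))\to\mathrm{Hom}_{\Lambda^e}\big(Q\,C_*(\Omega_{U_\sigma}),\Lambda\big)\tag{7.2}$$
given by acting and then concatenating.

Choose $(\gamma,\beta)\in\Omega_{U_\sigma}$, with break point $p$. Since $U_\sigma$ is contractible, the orbit map $\Omega\times\Omega\to\Omega_{U_\sigma}$ is a weak equivalence. It lifts to a homotopy equivalence $\Lambda^e\to Q\,C_*(\Omega_{U_\sigma})$. Evaluation on the generator is therefore a quasi-isomorphism from the target of (7.2) to $\Lambda$. Its composite with (7.2) is induced by $s\mapsto\gamma\cdot s(p)\cdot\beta$, which is a weak equivalence by Lemma 4.1. So (7.1) is a quasi-isomorphism.

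Finally, $QR$ and the two-sided bar construction $B=B(\Lambda,\Lambda,\Lambda)$ are semi-free resolutions of $\Lambda$, hence homotopy equivalent. By Lemma 3.1 in arity one, their endomorphism DG algebras are quasi-isomorphic. The Hochschild cap product is a map of DG algebras $CH^*(\Lambda,\Lambda)\to\mathrm{End}_{\Lambda^e}(B)$. It is a right inverse of the quasi-isomorphism
$$\mathrm{End}_{\Lambda^e}(B)\to\mathrm{Hom}_{\Lambda^e}(B,\Lambda)=CH^*(\Lambda,\Lambda),$$
so it is a quasi-isomorphism too. ∎

**Remark 7.6.** By the solution of Deligne's conjecture [McS], the gradient tree $\mathcal A_\infty$-algebra of $\mathcal LX$ is thus quasi-isomorphic to the underlying algebra of an $E_2$-algebra. We do not compare this $E_2$-structure with geometrically defined ones.

## A Oriented cells

We prove Lemma 3.3. As in [CR, §3.1], the trajectory spaces are oriented by
$$(\mathcal L(x,y),-\xi,W^u(y))=W^u(x).$$
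We orient the stable manifolds by $(W^s(x),W^u(x))=X$. Along a trajectory from $x$ to $y$, these rules give
$$W^s(y)=(W^s(x),\mathcal L(x,y),-\xi).$$

Boundaries are oriented with the outward normal first. At the face $\overline{\mathcal L}(x,y)\times\overline W^u(y)$ of $\overline W^u(x)$, the outward normal is $\xi$. At the face $\overline W^s(x)\times\overline{\mathcal L}(x,y)$ of $\overline W^s(y)$, it is $-\xi$. The boundary orientations thus differ from the product orientations by $(-1)^{|x|-|y|}$ and $(-1)^{\|y\|-1}$, respectively.

By induction on the dimension, we choose relative fundamental cycles with
$$\partial a_x=\sum_y(-1)^{|x|-|y|}s_{x,y}\times a_y,\qquad
\partial b_y=(-1)^{\|y\|-1}\sum_xb_x\times s_{x,y}.$$
At each step the right side is a cycle, by the relation for $\partial s_{x,y}$. It represents the fundamental class of the boundary sphere, by the signs just computed. So it bounds a relative fundamental cycle of the disc.

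Let $\sigma_x$ be the standard generator of $\mathrm{Hom}(\Sigma^{|x|},\mathbb Z)$, and write $x$ for that of $\Sigma^{|x|}$. Put
$$a=\sum_x\sigma_x\otimes a_x,\qquad b=\sum_x(-1)^{n|x|}\,x\otimes b_x.$$
Operadic composition reverses the order of concatenation. The Koszul rule therefore gives
$$\partial a=\sum_{x,y}(-1)^{|y|}\,\sigma_x\otimes(s_{x,y}\times a_y)=a\circ\mathfrak m,$$
$$\partial b=\sum_{x,y}(-1)^{n|y|+n-1}\,y\otimes(b_x\times s_{x,y})=-\mathfrak m\circ b.$$
So $a$ and $b$ are cycles of degrees $0$ and $n$ for the twisted complex $\Sigma^nM$. Desuspending gives the cycles of Lemma 3.3. ∎
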